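# Pachner moves with fixed vertices: the Matveev–Piergallini theorem in all dimensions and the Burton–He conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension n ≥ 3, two generalised (possibly ideal) triangulations of a PL manifold with the same number of vertices are related by Pachner moves that neither create nor delete a vertex. In dimension three we prove that the moves can be ordered so that all 2→3 moves precede all 3→2 moves, as conjectured by Burton and He. In both results the only exceptions are triangulations with a single top-dimensional simplex.

## 1. Introduction

Triangulations in this paper are generalised: they consist of n-simplices glued in pairs along facets. They may have just one vertex, and they may have ideal vertices. They are considered up to combinatorial isomorphism. A Pachner move p→q, where p+q = n+2, replaces p simplices by q simplices. We call the move *inner* if p, q ≥ 2, that is, if it preserves the vertices.

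### Previous results

Pachner [Pa] proved that two triangulations of a closed PL manifold are related by Pachner moves, including the moves that create and delete vertices. For n = 3, Matveev [Mat] and Piergallini [Pi] proved that inner moves connect one-vertex triangulations with at least two tetrahedra. Benedetti and Petronio [BP] extended this to any fixed number of vertices, and Amendola [Am] extended it to ideal triangulations; see also [RST]. These proofs are specific to dimension three. I know of no corresponding theorem for any n ≥ 4, where work such as the 4-manifold census [BBS] relies on Pachner's theorem.

In dimension three, one can also ask that the sequence first increase and then decrease the number of tetrahedra. Makovetskii [Mak] achieved this using the additional 0→2 and 2→0 moves. Burton and He [BH] showed that 2→3 moves followed by 2→0 moves suffice. They conjectured, with experimental support, that 2→3 moves followed by 3→2 moves suffice. The analogous statement for stellar subdivisions, which add vertices and may cut edges, was proved by Adiprasito and Pak [AP].

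### New results

**Theorem A.** *Let n ≥ 3. Let T and T′ be n-dimensional triangulations with PL homeomorphic underlying spaces and the same number of vertices, each with at least two n-simplices. Then T and T′ are related by inner Pachner moves.*

For example, any two one-vertex triangulations of a closed PL 4-manifold are related by 2→4, 3→3 and 4→2 moves.

**Theorem B (the Burton–He conjecture).** *Let T and T′ be as in Theorem A, with n = 3. Then some triangulation is obtained from each of T and T′ by 2→3 moves alone.*

The size hypothesis is needed because no inner move applies to a single simplex.

### Method

The starting point is Kirillov's proof of an Alexander theorem for PLCW complexes [Ki, Theorems 7.4 and 8.1]. He allows cells whose boundaries are glued to themselves, and he lifts lower-dimensional moves through cones and joins. This lets him erase a cone point after putting its link in a standard form.

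We use this idea in Proposition 4.1, to show that different ways of erasing a vertex agree up to inner moves. We use it again in Section 6, where subdividing a side of a polygon lifts through a suspension to two 2→3 moves.

The pillows of Section 3 and the vertex-merging piece of Section 5 are analogues of Matveev's lune move and arch (see [RST]). Carrying pillows along a sequence of moves is in the spirit of [Mak, BH].

## 2. Conventions and cited results

A *piece* is a finite set of d-simplices with some disjoint pairs of facets glued affinely. Unglued facets are *free*. The vertices of the individual simplices are called *corners*. A piece is *valid* if no face is identified with itself by a nontrivial permutation. The link of a face has one simplex for each appearance of that face in a d-simplex. A *loop* is an edge whose ends coincide. Both juxtaposition and ∗ denote joins.

A *triangulation* is a connected valid piece without free facets in which every face of positive dimension has a PL sphere as its link. A vertex is *material* if its link is a PL sphere, and *ideal* otherwise.

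An *occurrence* of a piece B in T identifies the simplices of B with distinct simplices of T so that every gluing of B is a gluing of T. These gluings, and their facets, are *internal* to the occurrence. Free facets of B may be glued to one another in T, as for Kirillov's cells.

Suppose B and B′ are valid pieces that are PL balls with the same boundary. Replacing an occurrence of B by B′ preserves the underlying PL space and all faces not interior to B. Replacements on disjoint sets of simplices commute.

A Pachner move replaces an occurrence of A∗∂C by ∂A∗C, where the simplices A and C have d+2 corners in total. It is inner when both have at least two corners. We write ∼ for equivalence under inner moves, and [T] for the class of T.

A *clean starring* at a face σ of positive dimension replaces an occurrence of σ∗L, with L a simplicial sphere, by b∗∂σ∗L, where b is a new vertex.

We use three published results.

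**(A)** (Alexander; relative form in [TV, §3.2], see also [BF, Theorem 2.14].) Two simplicial PL triangulations of a compact pure polyhedron that coincide on a subpolyhedron are related by stellar subdivisions and their inverses that do not change the triangulation of the subpolyhedron.

**(C)** (Pachner; relative form by Casali [Ca].) Two simplicial PL triangulations of a compact PL manifold that coincide on the boundary are related by Pachner moves through simplicial complexes, keeping the boundary fixed.

**(D)** ([RS, 3.13 and 3.34].) The closed complement of a PL d-ball in a PL d-sphere is a ball. Two PL embeddings of a d-ball in the interior of a connected PL d-manifold are ambient isotopic relative to the boundary, possibly after composing one with a reflection.

**Lemma 2.1.** *Let K be a triangulation, or a valid piece that is a PL manifold whose boundary is a (possibly empty) simplicial complex. Then K can be made simplicial by clean starrings at interior faces.*

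*Proof.* Induct on d = dim K. There is nothing to prove for d ≤ 0.

In a first pass, treat the original interior faces σ of positive dimension in order of decreasing dimension. Every face created by a starring contains a new vertex. So the original corners of any simplex span an original face. When we reach σ, all original faces properly containing it are gone. Hence each d-simplex contains σ at most once, and the simplices containing σ form an occurrence of σ∗L, where L is its link.

By induction, clean starrings make L simplicial. A clean starring of L at λ is induced by the clean starring at σλ. Perform these starrings, and then star σ. At the end of this pass there are no loops, since the original interior edges are gone and a clean starring creates no loop.

In a second pass, star all interior faces of positive dimension of this loopless piece, again in order of decreasing dimension. When we reach σ, its link is the order complex of the faces properly containing it, so the starring is clean.

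A face of the result has the form ρb₁⋯bⱼ. Here ρ is empty, a vertex or a boundary face, and the bᵢ are the centres of a chain of interior faces containing ρ. Such a face is determined by its vertices, so the result is simplicial. ∎

## 3. Pillows

From now on n ≥ 3. Let X be a simplex with n−1 corners. Let E(a,c;X) consist of two copies of acX, called *inner* and *outer*, glued by the identity along all facets containing ac. Each copy has two free facets, aX and cX.

**Lemma 3.1.**

*(a) Let abX and bcX be distinct simplices glued along bX. Two inner moves insert a copy of E(a,c;X). Its inner simplex is glued to the given simplices along aX and cX, and its outer simplex takes over the former gluings of these two facets. For n = 3, both moves are 2→3 moves.*

*(b) Let a third simplex bcX be glued along bX to the inner simplex of E(a,b;X). Two inner moves replace these three simplices by E(a,c;X) and a simplex bcX glued to the outer simplex along cX. The inner facet cX takes over the gluing of the old facet cX, and the new facet bX takes over that of the old outer facet bX.*

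*Proof.* (a) The 2→n move gives the outer simplex acX together with abc∗∂X. Now apply the move abc∗∂X → ∂(abc)∗X. It is inner because X has at least two corners.

(b) The 2→n move on the inner simplex and bcX gives the new inner simplex acX together with abc∗∂X. The latter simplices and the old outer simplex form ab∗∂(cX). The n→2 move replaces them by acX and bcX. ∎

The *pillow* P(v;X) is obtained from E(v,v′;X) by gluing the facets vX and v′X of the inner simplex to each other, fixing X. To *insert* it at a facet F = vX, unglue F and attach its two sides to the two free facets of the pillow. We say that the pillow *doubles* v.

Collapsing the pillow onto F, with v′ ↦ v, defines a map back to the old triangulation. So insertion merges no old faces, and it creates a loop at a previously loopless vertex only if that vertex is v.

**Lemma 3.2.** *If T has at least two n-simplices, the insertion of any pillow is a composition of inner moves.*

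*Proof.* First suppose that F = bX, with b the corner to be doubled, separates distinct simplices abX and bcX. Apply Lemma 3.1(a). Then use Lemma 3.1(b) twice, to move first bcX and then abX from the inner side to the outer side. The two free facets of the inner simplex inherit the gluing along bX, so they are glued to each other. The result is T with P(b;X) inserted at F.

Now suppose that both sides of F belong to one simplex σ. Perform a 2→n move on σ and a different, adjacent simplex. The two sides of F now belong to distinct simplices. Insert the pillow and undo the move. ∎

To *stack* a simplex wA at its corner w, insert a pillow at the facet A, and then perform the 2→n move on wA and the outer simplex of the pillow. This replaces wA by a fixed piece with the same free facets. By Lemma 3.2 it is a composition of inner moves.

If there is no loop at w, stacking creates none. Its effect on the link of w is then the 1→n move at A.

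## 4. Erasing one vertex

Let w be a material vertex of T with no loop, and let S be its link. The simplices at w form an occurrence of the cone w∗S.

Call a vertex u of S *stacked* if its star is an occurrence of u∗∂Y, where Y has n corners, and the n+1 vertices of this star are distinct in S. The star is then an embedded ball. By (D), the remaining simplices of S form a ball D. The cone over D is a ball without interior vertices, and its boundary is S, with the apex in the role of u.

Define T/u by replacing w∗S with this cone. Equivalently, delete the n simplices wu(Y−y), for y ∈ Y, and identify each facet w(Y−y) with u(Y−y). This merges w with the other end of the edge represented by u, and merges no other vertices. The second description shows that the operation commutes with replacements on other simplices.

**Proposition 4.1.** *If u and v are stacked vertices of S with disjoint closed stars, then T/u ∼ T/v.*

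*Proof.* Let N be the piece formed by the simplices of S outside the two stars.

*Step 1: moves on N lift.* Consider a Pachner move A∗∂C → ∂A∗C in N. If C has at least two corners, perform in T the inner move

wA∗∂C → (w∗∂A∗C) ∪ AC.

If C is a single corner, stack wA at w instead. In both cases w remains loopless, and its link changes by the given move.

Call the result T₁. The operation involves only simplices of w∗N, so it can also be performed in T/u and in T/v. Each of these has at least n simplices. Hence T/u ∼ T₁/u and T/v ∼ T₁/v. We may therefore change N by arbitrary Pachner moves.

*Step 2: a standard link.* Let B₀ be the simplicial n-ball with simplices

{i, i+1, …, i+n}, 0 ≤ i ≤ n+1.

The vertices 0 and 2n+1 of ∂B₀ are stacked and have disjoint closed stars. Let N₀ be the complement of their open stars.

Applying (D) to the two stars in turn gives a PL homeomorphism N → N₀ that is simplicial on the boundary. By Lemma 2.1, clean starrings make N simplicial. Each is a composition of Pachner moves, by (C) applied to the ball σ∗L. A further application of (C) takes the result to N₀. So we may assume that S = ∂B₀, u = 0 and v = 2n+1.

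*Step 3: the standard case.* In B₀, perform 2→n moves across the facets {i, …, i+n−1}, for i = 1, …, n+1 in order. Each move extends the cone with apex 0 over the next simplex. The result is the cone from 0 over the facets of S not containing 0, which is the ball that defines T/u. By symmetry, inner moves also take B₀ to the ball that defines T/v. ∎

## 5. Proof of Theorem A

Colour the vertices of a triangulation black and white. Call the coloured triangulation *good* if:

- it has at least two n-simplices and at least one black vertex;
- every white vertex is material and has no loop.

We shall show that erasing all white vertices gives a well-defined class under inner moves.

### Sites

A *site* g is a facet F, together with a side of F and an ordering v, w, z₁, …, zₙ₋₂ of its corners in which v is black and w is white. Every edge with ends of different colours lies in a site. We perform the following construction at g, with all choices fixed once and for all.

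Insert at F a pillow doubling v. It has an internal facet whose corners are v, v, w, z₂, …, zₙ₋₂. Insert there another pillow doubling v, and continue in this way. After n−1 insertions there is a simplex wA in which every corner of A lies at v.

Now stack n+1 times at w. Start with wA, and each later time use a new simplex containing all the edges at w created by the earlier stackings. The last stacking creates a stacked vertex u_g of the link of w. All n+1 vertices of its star are new.

Call the result T_g. It is T with a fixed piece Q inserted at F. By Lemma 3.2, inserting Q at any facet of a triangulation with at least two simplices is a composition of inner moves, whatever the colours.

Put T^g = T_g/u_g, and colour the merged vertex v = w black. This is T with another fixed piece inserted at F. Only black corners were doubled, so if T is good then T^g is good. It has one white vertex fewer than T.

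Insertions at different facets commute. Two insertions at the same facet can be placed one behind the other, and then they also commute.

**Lemma 5.1.** *There is a function Φ from good triangulations to ∼-classes such that Φ(T) = [T] if T has no white vertex, and Φ(T) = Φ(T^g) for every site g.*

*Proof.* Induct on the number k of white vertices. For k ≥ 1 a site exists, because T is connected. We must show that Φ(T^g) = Φ(T^h) for any two sites g and h.

Let k = 1. Insert Q at both sites, and call the result U. The vertices u_g and u_h have disjoint closed stars in the link of the white vertex. Moreover U/u_g is T^g with a copy of Q inserted, and likewise for h. Proposition 4.1 gives

T^g ∼ U/u_g ∼ U/u_h ∼ T^h.

Let k ≥ 2. If g and h have different white vertices, then (T^g)^h = (T^h)^g, and induction applies.

If g and h have the same white vertex w, it suffices to find a site with another white vertex and compare both with it. Suppose there is no such site. Then w is the only white vertex adjacent to a black one. By connectedness, w is also adjacent to another white vertex. The link of w is connected, and each of its vertices represents an edge from w to a different vertex. So some edge of the link gives an edge of T from a black vertex to a white vertex other than w. This is a contradiction. ∎

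Inserting a pillow that doubles a black corner does not change Φ. Indeed, the insertion commutes with T ↦ T^g, so the claim reduces to Lemma 3.2.

**Lemma 5.2.** *Let T and T′ be good. Suppose T′ is obtained by replacing an occurrence of a simplicial ball B with a simplicial ball B′ that has the same boundary. Suppose all interior vertices of B and B′ are white, and all other vertices keep their colours. Then Φ(T) = Φ(T′).*

*Proof.* We first reduce to the case in which every vertex not interior to B is black.

The edges not interior to B form a connected graph, because ∂B is connected. This graph contains a black vertex. If it also contains a white vertex, it has an edge with ends of different colours. That edge lies in a facet not internal to B, which gives a site g of both T and T′. The triangulations T^g and (T′)^g differ by the same replacement. Repeating this gives the reduction.

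Next insert a pillow at a boundary facet of B, so that at least two simplices lie outside B. By (C), Pachner moves take B to B′ through simplicial balls. Colour their interior vertices white. An interior vertex of a simplicial ball has no loop, so all the intermediate triangulations are good. It therefore suffices to treat a single Pachner move.

Apply the reduction again, now to the ball of that move. If the move is inner, no white vertex remains and the claim is immediate.

Otherwise we may assume that T is entirely black, and that T′ is obtained by starring an n-simplex σ at a white vertex w. Choose a corner v of σ and an (n−2)-face ρ of σ not containing that corner. Choose a site h on the facet wρ.

In T′_h, the link of w has the stacked vertices v and u_h, with disjoint closed stars. Passing to T′_h/v deletes all the simplices subdividing σ except w(σ−v). So T′_h/v is T with Q inserted at the facet vρ. By Proposition 4.1,

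Φ(T′) = [T′_h/u_h] = [T′_h/v] = [T] = Φ(T). ∎

*Proof of Theorem A.* A PL homeomorphism between the underlying spaces matches the ideal vertices. Their complement is a connected PL manifold, so by homogeneity we may assume that it matches the material vertices too. Colour all these vertices black.

By Lemma 2.1, clean starrings turn T and T′ into simplicial complexes K and K′. Colour the new vertices white. Clean starrings create no loops, so every stage is good. Lemma 5.2 gives Φ(K) = [T] and Φ(K′) = [T′].

Apply (A), with the set of black vertices as the subpolyhedron. It relates K and K′ by starrings and inverse starrings that retain the black vertices. Each of these is a replacement covered by Lemma 5.2. Thus [T] = Φ(K) = Φ(K′) = [T′]. ∎

## 6. Tracks

For the rest of the paper n = 3. Write T ≤ U if U is obtained from T by zero or more 2→3 moves. We introduce a structure that records one 2→3 move and can be carried through other 2→3 moves.

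The dual graph of T has a node for each tetrahedron and a *wire* for each triangle. Going around an edge e of T gives a closed path in this graph, which we parametrise by a circle C_e. The circle passes alternately along wires and through *wedges*, a wedge being an appearance of e as one of the six edges of a tetrahedron.

In total the circles traverse each wire three times, once for each side of its triangle. So a point on a wire has three preimages on the circles. We call them its *traces*.

A *track* t in T consists of:

- distinct points m₁, …, m_k in the interiors of wires, called *marks*, with k ≥ 2;
- for each mᵢ, a left and a right direction along its wire, and a labelling of the corners of its triangle by x, yᵢ₋₁, yᵢ;
- a triangulation Π, without interior vertices, of an abstract polygon y₀y₁⋯y_k.

We require two conditions.

**(T1)** For 0 < i < k, the sides xyᵢ at mᵢ and at mᵢ₊₁ are the same oriented edge of T. The two corresponding traces divide its circle into two arcs, one of which leaves both traces to the left. This pair of traces is the *chord* sᵢ.

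**(T2)** Chords on the same circle are unlinked.

The traces of m₁ on xy₀ and of m_k on xy_k are called *terminal*. Thus every trace on a side containing the corner x is a chord end or is terminal. The *weight* of an edge e is the number of traces on C_e, **with terminal traces counted twice**.

Define a piece T[t] as follows. Take two cones x_L∗Π and x_R∗Π. Glue them along Π, and glue x_L y₀y_k to x_R y₀y_k. Cut the wires of T at all marks. At mᵢ, attach the left end of the cut to the face x_L yᵢ₋₁yᵢ and the right end to x_R yᵢ₋₁yᵢ, respecting the labels.

Call a wire *clear* if it is unmarked and joins distinct tetrahedra. We now describe three operations (T,t) ⇒ (T′,t′). Each of them satisfies

T ≤ T′ and T[t] ≤ T′[t′].  (1)

### Moving

Perform the 2→3 move on a clear wire. The other wires survive with their marks, and the cyclic order of the traces on each circle is unchanged. The same move can be performed in T[t], which gives (1). Old edges keep their weights, and the new edge has weight 0.

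### Pushing

Let σ = pxyy′ be a tetrahedron. Suppose the nearest mark m along the wire at its face xyy′ has labels x, y, y′. Say σ is to the left of m; the other case is symmetric.

Replace m by two marks at the faces xyp and xpy′. Place them closer to σ than all other marks, with σ on their right. In Π, subdivide the side yy′ by a new vertex p, replacing the adjacent triangle ryy′ by ryp and rpy′. The triangulation T does not change.

The traces on xy and xy′ each move across one wedge and pass no other trace. The new chord cuts off just the wedge of σ at xp. So (T1) and (T2) still hold.

To verify (1), consider in T[t] the three distinct tetrahedra

p x_L y y′,  x_L r y y′,  x_R r y y′.

The 2→3 move across x_L yy′ gives x_L ryp, x_L rpy′ and pryy′. The 2→3 move across ryy′ then gives x_R ryp, x_R rpy′ and p x_R yy′. The result is exactly T[t′].

A push adds two traces at px and one at each of py and py′. None of these is terminal. It removes the trace at yy′, and it has no other effect on weights.

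### Removing an ear

Call yᵢ, for 0 < i < k, an *ear* if it lies in only one triangle of Π. An ear always exists: take a triangle farthest from the side y₀y_k in the dual tree of Π. An ear remains an ear under moving and pushing.

Call a chord on C_e *short* if:

- C_e traverses each wire carrying one of its ends only once;
- one of its two arcs contains exactly two wedges, and these lie in distinct tetrahedra.

Suppose yᵢ is an ear and sᵢ, on C_e, is short. The two tetrahedra of T[t] over the triangle yᵢ₋₁yᵢyᵢ₊₁ become a copy of E(yᵢ₋₁,yᵢ₊₁; xyᵢ) if we glue their faces xyᵢ₋₁yᵢ₊₁ together. Let T′ be T with only this copy of E inserted, at mᵢ and mᵢ₊₁. Since sᵢ is short, this is the insertion of Lemma 3.1(a). Hence T ≤ T′.

If k = 2, then T′ = T[t], and no track remains. Otherwise, replace mᵢ and mᵢ₊₁ by one mark on the new wire xyᵢ₋₁yᵢ₊₁, with the tetrahedron containing x_L on its left. Delete the ear triangle from Π.

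The circle C_e splits into two circles along sᵢ. By (T2), this separates the ends of no other chord. The traces on xyᵢ₋₁ and xyᵢ₊₁ keep their cyclic positions and directions. So we obtain a track t′, and T′[t′] = T[t].

The two edges replacing e have total weight two less than the weight of e. The new edge yᵢ₋₁yᵢ₊₁ has weight 1. No other weight increases.

## 7. Proof of Theorem B

The main step is the following.

**Proposition 7.1.** *Let T have at least two tetrahedra, and let t be a track in T. Then there is a triangulation U with T ≤ U and T[t] ≤ U.*

We shall make the chord of an ear short, remove the ear, and repeat. This may lengthen the track. The process terminates because every edge created has smaller weight than the edge being split.

### Two tools

Call a tetrahedron *live* if it has a clear wire. Moving creates only live tetrahedra, and the live tetrahedra it does not replace stay live. The same holds for ear removal, since one of the two internal wires of E stays unmarked.

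**Lemma 7.2 (freshening at p).** *Let σ = pabc have a clear wire at a face containing p. By moving, we can replace σ by a tetrahedron, still written pabc, with the same face abc and the following properties:*

- *pa, pb and pc are distinct new edges of weight 0;*
- *the three wires at the faces containing p are clear;*
- *the tetrahedron at the far end of each of these wires has a clear wire not ending at σ.*

*Proof.* Applied to a clear wire, Lemma 3.1(a) consists of two moves on clear wires.

Suppose the wire at pbc is clear. Apply that lemma there with X = pb. This makes the edge pb of σ new and inserts a copy of E at the face pab. Next apply it at pab with X = pa, which inserts a copy of E at pac. Finally apply it at pac with X = pc, which inserts a copy at pbc.

Each step renews one edge of σ and keeps the other five. The three neighbours of σ are now the inner tetrahedra of the three copies of E. Each of them still has a clear wire to its outer tetrahedron. ∎

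A *fresh push* across a live tetrahedron consists of freshening it at the corner opposite the marked face, and then pushing the mark. Freshening is possible because the marked wire is not clear. By Lemma 7.2, a fresh push has these properties:

- Live tetrahedra stay live, and new tetrahedra are live.
- No old edge gains weight, and new edges have weight at most 2.
- Each of the two new marks is alone on its wire. Exactly one of its traces lies on an old edge, and that trace is a chord end or is terminal.

For the second tool, fix a chord on C_e and one of its arcs α, with a direction. A *head* is a tetrahedron σ = pabc such that:

- α starts on the wire at the face pab, and its first wedge is that of σ at ab;
- none of pa, pb, pc is e.

The wire at abc is the *front wire*.

**Lemma 7.3 (advancing).** *If the front wire is unmarked, it is clear. The 2→3 move on the head pabc and its neighbour qabc gives a new head pabq. Only finitely many such advances can be made in succession.*

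*Proof.* Suppose the unmarked front wire returns to σ. The wire at pab is marked, so it returns at pac or pbc, say at pac. This face must then have e as a side, which can only be ac. So abc has at least two sides equal to e, while pac has just one. This is impossible.

The edge pq is new, so pabq is a head.

For a tetrahedron τ, let j(τ) be the number of its wedges at e. The move replaces the neighbour τ = qabc and the old head by the new head, pqac and pqbc. Each of the last two has at most j(τ)−1 wedges at e. Hence the sum of 3^{j(τ)} over all tetrahedra other than the head strictly decreases. ∎

### Proof of Proposition 7.1

**Preparation: make every tetrahedron live.** Choose a wire joining distinct tetrahedra, and push all its marks across one of its ends. It becomes clear, so some tetrahedron is live.

If not all tetrahedra are live, some wire joins a live tetrahedron σ to a tetrahedron τ that is not live. Make fresh pushes of its marks across σ until τ is live. This happens at the latest when the wire is unmarked. Repeating this makes every tetrahedron live. All later steps preserve this property.

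We now proceed in rounds. In each round, choose an ear. Let s be its chord, let e be the edge on whose circle s lies, and let W ≥ 2 be the weight of e.

**Step 1.** We arrange that s has an arc α with the following property.

> (∗) The arc α contains a wedge. Every trace in α lies on a wire carrying an end of α, and C_e traverses each such wire only once.

If W = 2, the ends of s are the only traces on C_e. Any arc of s that contains a wedge then satisfies (∗).

Suppose W ≥ 3. Make one fresh push of each of the present marks. The new edges have weight at most 2, which is less than W. Afterwards, each marked wire traversed by C_e is traversed once and carries a single mark. The trace of that mark on C_e is a chord end or is terminal.

By (T2), and because terminal traces count twice, the traces strictly inside either arc of s have even total weight. Let α be an arc for which this total is smallest, and write the total as 2h. Then

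2h ≤ (W−2)/2,

and there are at most 2h traces strictly inside α.

We can gather the first j ≤ h of these traces onto the first wire of α, as follows. Make a fresh push of the mark at the start of α, in the direction away from α. The tetrahedron just crossed is now a head, and its front wire is unmarked. Advance until the front wire is marked, which happens by Lemma 7.3. Its single mark is the one with the next trace in α. Push this mark across the head. Continue advancing and pushing until j such pushes have been made.

Consider one of these pushes, across a head pabc.

1. The corner labelled x of the mark is a or b. So one new mark lies at pab, on the first wire of α, and the other lies at pac or pbc.
2. The only side of the marked face abc equal to e is ab. Hence C_e traverses neither of the wires at pac and pbc, and the front wire becomes unmarked.
3. The push directly follows an advance, which created three tetrahedra joined cyclically by three clear wires. Just one of these wires becomes marked, so every tetrahedron stays live.
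4. Only pa, pb and pc gain weight. These are distinct edges created during this gathering, and each gains at most 2.

Thus the edges created during the gathering have weight at most

2 + 2j ≤ 2 + 2h ≤ (W+2)/2 < W,

and no other edge gains weight.

The marks of the remaining traces in α, including its other end, are still alone on their wires. So we can gather at most h traces at one end of α, and then gather the rest, at most h, at the other end. Now (∗) holds.

**Step 2: make s short.** Let the first wedge of α be that of σ = pabc at ab, entered through the face pab. By (∗), neither pa nor pb is e.

The tetrahedron σ is live and its face pab is marked, so we may freshen it at c. It is then a head with a clear front wire. In particular α contains at least two wedges. Moving preserves (∗).

While α contains at least three wedges, the wires following its first and second wedges are unmarked, by (∗). We may therefore advance. The second of these wires becomes the front wire, so α still contains at least two wedges.

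By Lemma 7.3 this process stops, and α then contains exactly two wedges. The wire between them is unmarked, so by the same lemma they lie in distinct tetrahedra. Thus s is short. This step changes no old weight and creates only edges of weight 0.

**Step 3.** Remove the ear.

**Termination.** In a round, one edge of weight W is replaced by finitely many edges of weight less than W, and no other weight increases. Let M be the largest weight before the first round, and let nᵢ be the current number of edges of weight i. Then the vector (n_M, …, n₁) strictly decreases in lexicographic order in every round.

So there are finitely many rounds. The last one removes an ear with k = 2. By (1), the resulting triangulation U satisfies T ≤ U and T[t] ≤ U. ∎

### Conclusion

**Lemma 7.4.** *Let S′ be obtained from S by one 2→3 move, and let S ≤ R. Then there is a triangulation U with S′ ≤ U and R ≤ U.*

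*Proof.* Let the move act on the tetrahedra abxy and bcxy. Place marks next to them at the faces axy and cxy, with these tetrahedra on the left. With y₀ = a, y₁ = y and y₂ = c, this defines a track t₀.

The piece S[t₀] is the result of Lemma 3.1(a), whose first move is S → S′. Hence S′ ≤ S[t₀].

Now follow the sequence of 2→3 moves from S to R. The wire of each move joins distinct tetrahedra, so we can clear it by pushing its marks across one end. Pushing does not change the triangulation carrying the track, so we can then perform the move.

We obtain a track t in R with S[t₀] ≤ R[t]. Proposition 7.1 gives U with R ≤ U and S′ ≤ R[t] ≤ U. ∎

*Proof of Theorem B.* By Theorem A there is a sequence T = T₀, T₁, …, T_ℓ = T′ of 2→3 and 3→2 moves. We construct Uᵢ with T ≤ Uᵢ and Tᵢ ≤ Uᵢ, starting from U₀ = T.

If Tᵢ → Tᵢ₊₁ is a 3→2 move, take Uᵢ₊₁ = Uᵢ. If it is a 2→3 move, obtain Uᵢ₊₁ from Lemma 7.4 with S = Tᵢ, S′ = Tᵢ₊₁ and R = Uᵢ. Then U_ℓ is obtained from both T and T′ by 2→3 moves alone. ∎

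## References

[AP] K. Adiprasito and I. Pak, *All triangulations have a common stellar subdivision*, arXiv:2404.05930.

[Am] G. Amendola, *A calculus for ideal triangulations of three-manifolds with embedded arcs*, Math. Nachr. 278 (2005).

[BF] M. Banagl and G. Friedman, *Triangulations of 3-dimensional pseudomanifolds with an application to state-sum invariants*, Algebr. Geom. Topol. 4 (2004); arXiv:math/0408156.

[BP] R. Benedetti and C. Petronio, *A finite graphic calculus for 3-manifolds*, Manuscripta Math. 88 (1995).

[BBS] R. Burke, B. Burton and J. Spreer, *Small triangulations of 4-manifolds and the 4-manifold census*, Discrete Comput. Geom. (2026); arXiv:2412.04768.

[BH] B. Burton and A. He, *Connecting 3-manifold triangulations with unimodal sequences of elementary moves*, arXiv:2012.02398.

[Ca] M. R. Casali, *A note on bistellar operations on PL-manifolds with boundary*, Abh. Math. Sem. Univ. Hamburg 65 (1995).

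[Ki] A. Kirillov, Jr., *On piecewise linear cell decompositions*, Algebr. Geom. Topol. 12 (2012).

[Mak] A. Yu. Makovetskii, *Transformations of special spines of 3-manifolds*, Math. Notes 65 (1999).

[Mat] S. Matveev, *Transformations of special spines, and the Zeeman conjecture*, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987), 1104–1116.

[Pa] U. Pachner, *P.L. homeomorphic manifolds are equivalent by elementary shellings*, European J. Combin. 12 (1991), 129–145.

[Pi] R. Piergallini, *Standard moves for standard polyhedra and spines*, Rend. Circ. Mat. Palermo (2) Suppl. 18 (1988), 391–414.

[RS] C. Rourke and B. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[RST] J. H. Rubinstein, H. Segerman and S. Tillmann, *Traversing three-manifold triangulations and spines*, Enseign. Math. 65 (2019), 155–206.

[TV] V. Turaev and O. Viro, *State sum invariants of 3-manifolds and quantum 6j-symbols*, Topology 31 (1992), 865–902.
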